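\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title[A quaternionic cellular automaton]{Measure rigidity and randomization \\ for a quaternionic cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

Multiplication by $3$ in base $6$ is a cellular automaton. By Rudolph's $\times2\times3$ theorem, the uniform measure is its only jointly ergodic invariant measure of positive entropy. Tal recently asked whether any cellular automaton has this property without coming from multiplication on the circle. We answer this question affirmatively with an explicit reversible automaton on $15$ symbols, whose rule exchanges the factors in a product of two integral quaternions. We identify its space-time diagrams with a compact quotient of $\mathrm{PGL}_2(\Q_3)\times\mathrm{PGL}_2(\Q_5)$ and deduce rigidity from a theorem of Einsiedler and Lindenstrauss. We then show that it has no nontrivial factor given by an affine action on a compact group with Haar measure. Finally, we show that it drives every shift-ergodic measure of positive entropy to the uniform measure, outside a set of times of density zero.

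\section{Introduction}

\subsection{The quaternionic automaton}

Let $\Lambda=\{0,1,\dots,14\}$ and $X=\Lambda^{\Z}$. Let $\sigma$ be the left shift and $\lambda$ the uniform Bernoulli measure on $X$. Define a permutation $\tau$ of $\Lambda$ by
\[
\begin{array}{c|ccccccccccccccc}
d&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\tau(d)&13&4&6&9&12&3&0&5&10&11&8&2&7&1&14
\end{array}
\]
The \emph{quaternionic automaton} is the map $F:X\to X$ given by
\begin{equation}\label{eq:F}
F(x)_n=\tau\Bigl(3\,(x_n \bmod 5)+\lfloor x_{n+1}/5\rfloor\Bigr).
\end{equation}
Without $\tau$, this is the rule for multiplying by $3$ in base $15$: each digit passes a carry in $\{0,1,2\}$ to its left and keeps a remainder in $\{0,\dots,4\}$. Hence $F$ is a bijection that commutes with $\sigma$ and preserves $\lambda$. Here are a few steps of the evolution, with a dot for the symbol $14$.
\[
\begin{array}{lcccccccc}
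t=0:&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&0&\cdot\\
t=1:&\cdot&\cdot&\cdot&\cdot&\cdot&7&6&\cdot\\
t=2:&\cdot&\cdot&\cdot&\cdot&1&5&3&\cdot\\
t=3:&\cdot&\cdot&\cdot&7&12&13&2&\cdot\\
t=4:&\cdot&\cdot&1&10&10&11&10&\cdot\\
t=5:&\cdot&7&3&6&6&3&6&\cdot
\end{array}
\]

The rule only looks to the right, so it also defines a cellular automaton on $\Lambda^{\N_0}$. In that setting, Theorems \ref{thm:rigid} and \ref{thm:nofactor} below specialize as follows.

\begin{corollary}\label{cor:tal}
Consider $\sigma$ and $F$ acting on $\Lambda^{\N_0}$.
\begin{enumerate}
\item[(i)] The uniform measure is the only measure that is invariant under both maps, ergodic for their joint action, and of positive entropy for each of them.
\item[(ii)] Let $p,q\ge1$ be integers. Every measurable map $\pi:\Lambda^{\N_0}\to\R/\Z$ with $\pi\circ\sigma=p\pi$ and $\pi\circ F=q\pi$ almost everywhere is almost everywhere constant.
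\end{enumerate}
\end{corollary}

\subsection{Background}

Rudolph \cite{Rud} proved that Lebesgue measure is the only ergodic measure of positive entropy on $\R/\Z$ that is invariant under multiplication by two coprime integers $p,q\ge2$. Johnson \cite{Joh} extended this to multiplicatively independent $p,q$. Written in base $pq$, Rudolph's theorem is a statement about a cellular automaton, and it has led to a search for other automata with the same rigidity.

For automata with an algebraic local rule, rigidity theorems were obtained by Host, Maass and Mart\'inez \cite{HMM}, Pivato \cite{Piv} and Sablik \cite{Sab}. They assume more than joint ergodicity, for instance ergodicity under the shift alone. Some such assumption is needed, because linear automata have many jointly ergodic measures of positive entropy \cite{Ein}. Tal \cite{Tal} recently sharpened Pivato's results. He asked whether there is any cellular automaton with the property in Corollary \ref{cor:tal} (i), apart from those that originate from symbolic codings of $\times2\times3$ and its generalizations. He describes this as perhaps the most unsettling basic open problem about invariant measures of cellular automata.

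A related question concerns \emph{randomization}, the convergence of $F^t\nu$ to $\lambda$ for a large class of initial measures $\nu$. For multiplication automata this was studied by Johnson and Rudolph \cite{JR} and Host \cite{Host}. For automata that are endomorphisms of an abelian group shift, randomization in density was characterized by Hellouin de Menibus, Salo and Theyssier \cite{HST}. Kari and Taati \cite{KT} asked for non-algebraic examples.

Our construction rests on two earlier lines of work. The first is due to Mozes \cite{Moz}, who used quaternion lattices acting simply transitively on the \emph{vertices} of a product of two trees to code diagonal actions by tilings. See \cite{GM,RSV,BGV} for developments. The rows and columns of those tilings are reduced words, so they live on proper subshifts of finite type. The second is the low entropy method of Lindenstrauss \cite{Lin}, in the form given by Einsiedler and Lindenstrauss \cite{EL}. Their theorem is the deep input of this paper, and we use it without reproving it.

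To obtain a \emph{full} shift, we use a larger quaternion lattice, which acts simply transitively on \emph{pairs of oriented edges} of the $4$-regular and the $6$-regular tree. This is possible because the rotation group of the cube has order $24=4\cdot6$. Lattices with the analogous property on a single tree were used by Parzanchevski and Sarnak \cite{PS}. The resulting automaton answers Tal's question. To show that it is not a multiplication automaton in disguise, we prove that it has no algebraic factor at all. We also prove that it randomizes every shift-ergodic measure of positive entropy, which gives an example of the kind requested in \cite{KT}. In this paper ``algebraic'' refers to affine actions on compact groups. Our automaton does come from a homogeneous space of a semisimple group.

\subsection{Notation}

We write $\N_0=\{0,1,2,\dots\}$ and $x_{[k,n)}=(x_k,\dots,x_{n-1})$, and we use $x_{<n}$ and $x_{\ge n}$ in the same way. Unless stated otherwise, measures are Borel probability measures, and convergence of measures is weak. We denote the Kolmogorov--Sinai entropy by $h_\mu(T)$ and the Shannon entropy by $H_\mu(\cdot)$. We set $E=\sigma F^{-1}$, and let $(s,t)\in\Z^2$ act on $X$ by $F^sE^t$.

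\subsection{Organization}

The main results are stated in Section \ref{sec:main}. Section \ref{sec:lattice} explains where $\tau$ comes from and identifies $X$ with a quotient of a homogeneous space. Sections \ref{sec:rigid}, \ref{sec:factor} and \ref{sec:random} prove Theorems \ref{thm:rigid}, \ref{thm:nofactor} and \ref{thm:random}, respectively. Corollary \ref{cor:tal} is derived at the end of Section \ref{sec:factor}.

\section{Main results}\label{sec:main}

The first result is the analogue of Rudolph's theorem. Positive entropy for either one of the two maps is enough.

\begin{theorem}[Measure rigidity]\label{thm:rigid}
Let $\mu$ be a measure on $X$ that is invariant under $\sigma$ and $F$.
\begin{enumerate}
\item[(i)] If $\mu$ is jointly ergodic, and $h_\mu(\sigma)>0$ or $h_\mu(F)>0$, then $\mu=\lambda$.
\item[(ii)] In general $\mu=c\lambda+(1-c)\mu_0$, where $c=h_\mu(\sigma)/\log15$ and $\mu_0$ is a jointly invariant measure with $h_{\mu_0}(\sigma)=h_{\mu_0}(F)=0$.
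\end{enumerate}
\end{theorem}

The second result separates $F$ from all algebraic examples. An \emph{affine automorphism} of a compact metrizable group $K$ is a map $k\mapsto k_0\theta(k)$, where $k_0\in K$ and $\theta$ is a continuous automorphism. Such a map preserves the Haar measure $m_K$.

\begin{theorem}[No algebraic factors]\label{thm:nofactor}
Let a finite index subgroup $\Sigma\le\Z^2$ act on a compact metrizable group $K$ by affine automorphisms. Let $\pi:X\to K$ be measurable and $\Sigma$-equivariant $\lambda$-almost everywhere. Assume that either
\begin{enumerate}
\item[(a)] every element of $\Sigma$ has finite topological entropy on $K$, or
\item[(b)] $\pi$ maps $\lambda$ to $m_K$.
\end{enumerate}
Then $\pi$ is constant $\lambda$-almost everywhere.
\end{theorem}

Thus $F$ does not code a $\times p\times q$ system, a pair of toral automorphisms or a linear automaton. This remains true if we pass to powers, change the generators of $\Z^2$, or allow the coding to be merely measurable and to lose information.

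The third result concerns initial measures that are not invariant under $F$.

\begin{theorem}[Randomization]\label{thm:random}
Let $\nu$ be a $\sigma$-invariant measure on $X$ such that almost every ergodic component has positive entropy. Let $J_1,J_2,\ldots\subset\N_0$ be intervals whose lengths tend to infinity.
\begin{enumerate}
\item[(i)] The averages $|J_i|^{-1}\sum_{t\in J_i}F^t\nu$ converge to $\lambda$.
\item[(ii)] For every neighborhood $\mathcal U$ of $\lambda$, the proportion of $t\in J_i$ with $F^t\nu\notin\mathcal U$ tends to $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every proper subshift $X'\subset X$ with $F(X')\subset X'$ has zero topological entropy. Otherwise $X'$ would carry an ergodic measure $\nu$ of positive entropy, and then it would carry $\lambda$ by Theorem \ref{thm:random}.
\end{remark}

\begin{remark}
Spatially periodic configurations give finitely supported invariant measures, so the entropy assumption cannot simply be dropped. We do not know whether there are non-atomic jointly invariant measures of zero entropy. This is the analogue of Furstenberg's $\times2\times3$ problem.
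\end{remark}

\section{The quaternion lattice and the space-time diagram}\label{sec:lattice}

\subsection{A lattice acting simply transitively on chambers}

Let $\mathcal O=\Z+\Z\qi+\Z\qj+\Z\qk$ be the ring of Hamilton quaternions with integer coordinates. We write $[q_0,q_1,q_2,q_3]$ for the class of $q=q_0+q_1\qi+q_2\qj+q_3\qk$ modulo $\Q^\times$. Let $\Gamma$ be the group of classes of those $q\in\mathcal O$ whose norm $q_0^2+q_1^2+q_2^2+q_3^2$ is a product of powers of $2$, $3$ and $5$. Every class has a \emph{primitive} representative, one with coprime coordinates, and it is unique up to sign.

Choose $r_3\in\Z_3$ with $r_3^2=-2$ and $r_3\equiv1\pmod 3$. Choose $r_5\in\Z_5$ with $r_5^2=-1$ and $r_5\equiv2\pmod5$. Define ring homomorphisms $\iota_p:\mathcal O\to M_2(\Z_p)$ by
\[
\iota_3(\qi)=\iota_5(\qj)=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\iota_3(\qj)=\begin{pmatrix}r_3&1\\1&-r_3\end{pmatrix},\qquad
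\iota_5(\qi)=\begin{pmatrix}r_5&0\\0&-r_5\end{pmatrix}.
\]
They take the norm to the determinant, and
\begin{equation}\label{eq:red}
\begin{aligned}
\iota_3(q)&\equiv\begin{pmatrix}q_0+q_2+q_3&q_1+q_2-q_3\\-q_1+q_2-q_3&q_0-q_2-q_3\end{pmatrix}\pmod3,\\
\iota_5(q)&\equiv\begin{pmatrix}q_0+2q_1&q_2+2q_3\\-q_2+2q_3&q_0-2q_1\end{pmatrix}\pmod5.
\end{aligned}
\end{equation}
In particular $\iota_p(q)\not\equiv0\pmod p$ for primitive $q$. The map $\iota_p$ embeds $\Gamma$ in $G_p=\mathrm{PGL}_2(\Q_p)$. We regard $\Gamma$ as a subgroup of $G=G_3\times G_5$.

We recall some standard facts about the $(p+1)$-regular tree $\mathcal T_p$ of lattice classes in $\Q_p^2$; see \cite[Ch.~II]{Ser}. The classes $o_p(n)$ of $\Z_p\oplus p^n\Z_p$, $n\in\Z$, form a geodesic, which $\diag(1,p)$ translates by one step. The group $G_p$ acts transitively on parametrized bi-infinite geodesics. The stabilizer of $o_p(\cdot)$ is the group $M_p$ of diagonal matrices with unit entries. The stabilizer of the oriented edge $e_p=(o_p(0),o_p(1))$ is the compact open group $I_p$ of matrices in $\mathrm{PGL}_2(\Z_p)$ that are upper triangular modulo $p$. A matrix in $M_2(\Z_p)$ that is nonzero modulo $p$ moves $o_p(0)$ by a distance equal to the valuation of its determinant.

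Put
\[
M=M_3\times M_5,\qquad I=I_3\times I_5,\qquad a=(\diag(1,3),1),\qquad b=(1,\diag(1,5)).
\]
A \emph{chamber} is a pair consisting of an oriented edge of $\mathcal T_3$ and an oriented edge of $\mathcal T_5$. The base chamber is $c_0=(e_3,e_5)$, and its stabilizer in $G$ is $I$.

\begin{lemma}\label{lem:chamber}
The group $\Gamma$ acts simply transitively on chambers. Equivalently, $G=\Gamma I$ and $\Gamma\cap I=\{1\}$.
\end{lemma}

\begin{proof}
Let $\Gamma_0$ be the stabilizer of the vertex $o=(o_3(0),o_5(0))$. It consists of the classes of primitive quaternions whose norm is a power of $2$. A sum of four squares that are not all even is not divisible by $8$, so the norm is $1$, $2$ or $4$. All coordinates then lie in $\{0,\pm1\}$, and $|\Gamma_0|=4+12+8=24$.

If such a quaternion fixes $c_0$, then \eqref{eq:red} gives $q_2\equiv2q_3\pmod5$ and $q_1\equiv q_2-q_3\pmod3$. The first congruence forces $q_2=q_3=0$, and the second then forces $q_1=0$. Hence $\Gamma\cap I=\{1\}$. There are $4\cdot6=24$ chambers starting at $o$, so $\Gamma_0$ permutes them simply transitively.

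The elements $[1,1,1,0]$ and $[1,2,0,0]$ have norms $3$ and $5$. They move $o$ to a neighbor in the direction of $\mathcal T_3$ and of $\mathcal T_5$, respectively. Composing with $\Gamma_0$, we see that the orbit $\Gamma o$ contains every neighbor of $o$. Since $\mathcal T_3\times\mathcal T_5$ is connected, $\Gamma$ is transitive on vertices, and hence on chambers.
\end{proof}

In particular $\Gamma$ is discrete and $Y=\Gamma\backslash G$ is compact. The group $G$ acts on $Y$ from the right, and we denote the invariant probability measure by $m$.

\subsection{The exchange relations}

An oriented edge $e'$ \emph{continues} $e$ if it starts where $e$ ends and is not the reverse of $e$. Let
\begin{align*}
A&=\{\gamma\in\Gamma:\ \gamma e_3\text{ continues }e_3\text{ and }\gamma e_5=e_5\},\\
B&=\{\gamma\in\Gamma:\ \gamma e_5\text{ continues }e_5\text{ and }\gamma e_3=e_3\}.
\end{align*}
By Lemma \ref{lem:chamber}, $|A|=3$ and $|B|=5$.

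\begin{lemma}\label{lem:table}
We have $A=\{\alpha_0,\alpha_1,\alpha_2\}$ and $B=\{\beta_0,\dots,\beta_4\}$, where
\begin{gather*}
\alpha_0=[1,0,-1,2],\qquad\alpha_1=[1,1,1,3],\qquad\alpha_2=[1,-1,-3,1],\\
\beta_0=[1,3,0,0],\qquad\beta_1=[2,1,2,1],\qquad\beta_2=[1,-2,2,1],\\
\beta_3=[3,-1,-1,-3],\qquad\beta_4=[3,-1,-3,1].
\end{gather*}
Moreover,
\begin{equation}\label{eq:exchange}
\beta_j\alpha_i=\alpha_{i'}\beta_{j'}\quad\Longleftrightarrow\quad\tau(3j+i)=5i'+j'.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the listed representative of some $\alpha_i$. Its norm is $6$ or $12$. By \eqref{eq:red}, $\iota_5(q)$ is invertible and upper triangular modulo $5$, so $q$ fixes $e_5$. Modulo $3$, the matrix $\iota_3(q)$ has zero bottom row and nonzero top left entry. Its determinant has valuation $1$, so it maps $o_3(0)$ to $o_3(1)$. Its square is nonzero modulo $3$, so the square moves $o_3(0)$ by distance $2$. Hence $qe_3$ continues $e_3$. The $\beta_j$ have norm $10$ or $20$, and the same argument applies with $3$ and $5$ exchanged. This proves the first claim.

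The table below gives $\beta_j\alpha_i$ in row $j$ and column $i$, together with its factorization in the other order. Each entry is checked by two multiplications.
\[
\begin{array}{c|lll}
&\alpha_0&\alpha_1&\alpha_2\\ \hline
\beta_0&[1,3,-7,-1]=\alpha_2\beta_3&[1,-2,4,-3]=\alpha_0\beta_4&[2,1,-3,-4]=\alpha_1\beta_1\\
\beta_1&[1,3,-1,2]=\alpha_1\beta_4&[2,-4,-1,-3]=\alpha_2\beta_2&[4,2,-3,1]=\alpha_0\beta_3\\
\beta_2&[1,3,5,5]=\alpha_0\beta_0&[1,-2,-5,0]=\alpha_1\beta_0&[2,1,0,5]=\alpha_2\beta_0\\
\beta_3&[4,-3,-1,2]=\alpha_2\beta_1&[7,1,1,3]=\alpha_1\beta_3&[1,-7,-3,1]=\alpha_0\beta_2\\
\beta_4&[1,3,2,-4]=\alpha_1\beta_2&[1,-2,1,3]=\alpha_0\beta_1&[2,1,3,-1]=\alpha_2\beta_4
\end{array}
\]
The fifteen classes are distinct, and comparison with $\tau$ gives \eqref{eq:exchange}.
\end{proof}

\begin{example}
We have $(1+3\qi)(1-\qj+2\qk)=1+3\qi-7\qj-\qk$ and
\[
(1-\qi-3\qj+\qk)(3-\qi-\qj-3\qk)=2(1+3\qi-7\qj-\qk).
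\]
Thus $\beta_0\alpha_0=\alpha_2\beta_3$, which corresponds to $\tau(0)=13$. \hfill$\blacktriangle$
\end{example}

\subsection{The space-time diagram}

From now on we identify the symbol $5i+j$ with the pair $(\alpha_i,\beta_j)$. Given $x\in X$, define $u_{s,t}\in A$ and $v_{s,t}\in B$ for $(s,t)\in\Z^2$ by
\[
(u_{s,t},v_{s+1,t})=(F^{s-t}x)_t.
\]
We place $u_{s,t}$ on the edge from $(s,t)$ to $(s+1,t)$ and $v_{s,t}$ on the edge from $(s,t)$ to $(s,t+1)$. By \eqref{eq:exchange}, the rule \eqref{eq:F} says exactly that
\begin{equation}\label{eq:flat}
v_{s,t}\,u_{s,t+1}=u_{s,t}\,v_{s+1,t}\qquad\text{for all }(s,t)\in\Z^2.
\end{equation}
Thus $X$ is identified with the set of labelings that satisfy \eqref{eq:flat}. The configuration $x$ is read along the staircase $(n,n)\to(n+1,n)\to(n+1,n+1)$. The maps $F$, $E$ and $\sigma$ shift the labeling by $(1,0)$, $(0,1)$ and $(1,1)$.

\begin{lemma}\label{lem:determine}
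\begin{enumerate}
\item[(i)] The labels on any two adjacent sides of a rectangle determine all labels in the rectangle.
\item[(ii)] The word $x_{[k,n)}$ determines all labels in $[k,n]^2$. The map that sends it to the labels on the bottom and right sides of this square is a bijection onto $A^{n-k}\times B^{n-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a unit square. Its left and top labels are in bijection with its bottom and right labels, since $\tau$ is a permutation. In each row of the table, every $\alpha_{i'}$ occurs once, so the left and bottom labels determine the square. In each column, every $\beta_{j'}$ occurs once, so the top and right labels determine it too. Filling in unit squares from the common corner of the two sides proves (i).

For (ii), every monotone path from $(k,k)$ to $(n,n)$ is obtained from the staircase by flips across unit squares. Each flip acts on the labels of the path by a bijection.
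\end{proof}

\subsection{The homogeneous model}

\begin{proposition}\label{prop:model}
There is a homeomorphism $\Phi:Y/M\to X$ with
\[
\Phi(ya)=F\Phi(y),\qquad\Phi(yb)=E\Phi(y).
\]
It maps the image of $m$ on $Y/M$ to $\lambda$.
\end{proposition}

\begin{proof}
A coset $gM\in G/M$ is the same as a pair of parametrized geodesics, $\xi=go_3(\cdot)$ and $\eta=go_5(\cdot)$. By Lemma \ref{lem:chamber}, there is a unique $\gamma_{s,t}\in\Gamma$ with
\[
\gamma_{s,t}c_0=ga^sb^tc_0=\bigl((\xi_s,\xi_{s+1}),(\eta_t,\eta_{t+1})\bigr).
\]
Put $u_{s,t}=\gamma_{s,t}^{-1}\gamma_{s+1,t}$ and $v_{s,t}=\gamma_{s,t}^{-1}\gamma_{s,t+1}$. These lie in $A$ and $B$, satisfy \eqref{eq:flat}, and depend only on $\Gamma gM$. This defines $\Phi$. It is continuous, because each $\gamma_{s,t}$ is a locally constant function of $g$. Replacing $g$ by $ga$ or $gb$ shifts the labeling by $(1,0)$ or $(0,1)$.

Conversely, take a labeling that satisfies \eqref{eq:flat}. There is a family $(\gamma_{s,t})$ in $\Gamma$ with these increments, unique up to left multiplication by an element of $\Gamma$. Since $B$ fixes $e_3$, the edge $\gamma_{s,t}e_3$ depends only on $s$. By the definition of $A$, each of these edges continues the previous one, so they form a geodesic $\xi$. In the same way the edges $\gamma_{s,t}e_5$ form a geodesic $\eta$. This construction inverts $\Phi$, so $\Phi$ is a homeomorphism by compactness.

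Finally, identify $(Y,m)$ with $I$ and its Haar measure, using Lemma \ref{lem:chamber}. For $g\in I$, the word $\Phi(g)_{[0,n)}$ carries the same information as the chamber $ga^nb^nc_0$. The group $I$ permutes the $15^n$ possible chambers transitively, so they are equally likely. The image measure is also $\sigma$-invariant, hence equal to $\lambda$.
\end{proof}

\section{Proof of measure rigidity}\label{sec:rigid}

Let $D_p\subset G_p$ be the diagonal group, and let $N_p^+$ and $N_p^-$ be the upper and lower unipotent groups. The last two generate $G_p^+$, the image of $\mathrm{SL}_2(\Q_p)$, which is an open normal subgroup of finite index in $G_p$. Put $G^+=G_3^+\times G_5^+$.

We quote two results. The first is strong approximation \cite[Ch.~III, Thm.~4.3]{Vig}. It implies that the group of norm one elements of $\mathcal O[1/15]$ has dense image in $\mathrm{SL}_2(\Q_3)$, and also in $\mathrm{SL}_2(\Q_5)$. Consequently
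\begin{equation}\label{eq:SA}
\overline{\Gamma G_p^+}\supset G^+\qquad\text{for }p=3,5.
\end{equation}

The second is the following special case of \cite[Thm.~1.1]{EL}. A measure on $Y$ is \emph{$G_\ell$-recurrent} if, for every Borel set $S$ and almost every $y\in S$, the set $\{g\in G_\ell:yg\in S\}$ is unbounded.

\begin{theorem}[Einsiedler--Lindenstrauss]\label{thm:EL}
Let $\{p,\ell\}=\{3,5\}$, and let $\tilde\mu$ be a $D_p$-invariant measure on $Y$. Assume that
\begin{enumerate}
\item[(a)] $\tilde\mu$ is $G_\ell$-recurrent;
\item[(b)] almost every $D_p$-ergodic component of $\tilde\mu$ has positive entropy for $\diag(1,p)$;
\item[(c)] the stabilizer in $G_\ell$ of almost every point is finite.
\end{enumerate}
Then $\tilde\mu$ is a convex combination of homogeneous measures, each invariant under a finite index subgroup of $G_p$.
\end{theorem}

In \cite{EL}, the first factor may be any rank one group over a local field of characteristic zero, and the conclusion involves a semisimple subgroup defined over a closed subfield. Here that subgroup is $\mathrm{PGL}_2$ itself, since $\Q_p$ has no proper closed subfield. A finite index subgroup of $G_p$ contains the divisible groups $N_p^\pm$. So the theorem shows that $\tilde\mu$ is $G_p^+$-invariant.

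\begin{lemma}\label{lem:SA}
Let $p\in\{3,5\}$. A $G_p^+$-invariant measure on $Y$ is $G^+$-invariant, and if it is also $M$-invariant then it equals $m$. Likewise, a $G_p^+$-invariant function in $L^\infty(m)$ is $G^+$-invariant, and if it is also $M$-invariant then it is constant.
\end{lemma}

\begin{proof}
Lift the measure to a left $\Gamma$-invariant Radon measure $\hat\mu$ on $G$. The closed subgroup $G_p^+$ is normal and unimodular. So $\hat\mu$ is an integral of Haar measures on the cosets $gG_p^+=G_p^+g$, and it is also left $G_p^+$-invariant. The left stabilizer of $\hat\mu$ is closed, so it contains $G^+$ by \eqref{eq:SA}.

Hence $\hat\mu$ has a density with respect to Haar measure that factors through the finite abelian group $G/G^+$ and is $\Gamma$-invariant. Every element of $I$ has unit determinants, so $I\subset G^+M$ and $G=\Gamma G^+M$. If the density is also $M$-invariant, it is therefore constant. For a function $f$, which we may assume positive with integral $1$, apply this to the measure $f\,dm$.
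\end{proof}

\begin{lemma}\label{lem:entropy}
Every jointly invariant measure $\mu$ on $X$ satisfies
\[
h_\mu(F)\le h_\mu(\sigma)\le h_\mu(F)+h_\mu(E).
\]
\end{lemma}

\begin{proof}
The word $x_{[-k,k+n)}$ determines $(F^tx)_{[-k,k)}$ for all $0\le t<n$. This gives the first inequality. By Lemma \ref{lem:determine} (ii) and invariance,
\[
H_\mu(x_{[0,n)})\le H_\mu(u_{0,0},\dots,u_{n-1,0})+H_\mu(v_{0,0},\dots,v_{0,n-1}).
\]
Since $u_{s,0}=u_{0,0}\circ F^s$ and $v_{0,t}=v_{0,0}\circ E^t$, dividing by $n$ and letting $n\to\infty$ gives the second.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rigid}}]
For (i), Lemma \ref{lem:entropy} shows that $h_\mu(F)>0$ or $h_\mu(E)>0$. Suppose that $h_\mu(F)>0$. The other case is the same with the two primes exchanged.

Using Proposition \ref{prop:model}, lift $\mu$ to the $M$-invariant measure $\tilde\mu$ on $Y$. The abelian group $D=D_3\times D_5$ is generated by $M$, $a$ and $b$. So $\tilde\mu$ is $D$-invariant and $D$-ergodic, and $h_{\tilde\mu}(a)\ge h_\mu(F)>0$. We check the hypotheses of Theorem \ref{thm:EL} for $p=3$.

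Condition (a) is Poincar\'e recurrence for $b$. For (b), consider the $a$-entropy of the $D_3$-ergodic component of a point. This function is $D$-invariant because $D$ is abelian, so it is constant almost everywhere. Its integral is $h_{\tilde\mu}(a)>0$. For (c), the stabilizer of $\Gamma g$ in $G_5$ is $g^{-1}\Gamma g\cap G_5$, which is trivial because $\Gamma$ embeds in $G_3$.

Thus $\tilde\mu$ is $G_3^+$-invariant. Lemma \ref{lem:SA} gives $\tilde\mu=m$, and hence $\mu=\lambda$.

For (ii), decompose $\mu$ into jointly ergodic components. By (i), each of them is either $\lambda$ or has zero entropy for both maps. The claim follows because the entropy of $\mu$ is the average of the entropies of its components.
\end{proof}

\section{Absence of algebraic factors}\label{sec:factor}

We will study the increments of $\pi$ along $N_3^\pm$. The element $a$ makes these increments arbitrarily small without changing their entropy under $b$, so that entropy must vanish. We need two lemmas. The first is a case of Misiurewicz's upper semicontinuity theorem \cite{Mis}, and we include a short proof.

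\begin{lemma}\label{lem:usc}
Let $\theta$ be a continuous automorphism of a compact metrizable group $K$ with $h:=h_{m_K}(\theta)<\infty$. If $\theta$-invariant measures $\rho_n$ converge to the point mass at the identity, then $h_{\rho_n}(\theta)\to0$.
\end{lemma}

\begin{proof}
Let $\rho$ be $\theta$-invariant. The map $(k,z)\mapsto(k,kz)$ carries $m_K\times\rho$ isomorphically to a self-joining $\omega$ of $(K,m_K,\theta)$. So $\omega$ has entropy $h+h_\rho(\theta)$.

For a finite partition $P$ of $K$, let $h(P)$ be its entropy rate under $m_K$, and let $P_1,P_2$ be its pullbacks under the two coordinates. If a finite partition $Q$ refines $P$, then subadditivity of conditional entropy gives
\begin{align*}
h_\omega(Q_1\vee Q_2)&\le h_\omega(P_1\vee P_2)+2\bigl(h(Q)-h(P)\bigr)\\
&\le h(P)+H_\omega(P_2\mid P_1)+2\bigl(h-h(P)\bigr).
\end{align*}
Taking the supremum over $Q$, we obtain
\[
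h_\rho(\theta)\le h-h(P)+H_\omega(P_2\mid P_1).
\]
The $m_K$-probability that $k$ and $kz$ lie in different atoms of $P$ is a continuous function of $z$ that vanishes at the identity. Hence the last term tends to $0$ along $\rho=\rho_n$. Since $h-h(P)$ can be made arbitrarily small, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pinsker}
Let $N\ge1$. Every set in the Pinsker $\sigma$-algebra of $(Y,m,b^N)$ is $G^+$-invariant modulo null sets.
\end{lemma}

\begin{proof}
For an open subgroup $C\le I$, let $P_C$ be the finite partition of $Y$ into $C$-orbits. As $C$ decreases to $\{1\}$, these partitions increase and generate the Borel sets. The Pinsker $\sigma$-algebra is therefore generated by the tail $\sigma$-algebras of the $P_C$, and we may take the tails in either direction of time \cite{Rok}.

If $w\in N_5^+$, then $b^{-k}wb^k\to1$ as $k\to+\infty$. So for all large $k$, uniformly in $y$, the points $yb^k$ and $ywb^k$ lie in the same atom of $P_C$. Every forward tail set is thus $w$-invariant. Backward tail sets are $N_5^-$-invariant in the same way. Hence Pinsker sets are $G_5^+$-invariant, and Lemma \ref{lem:SA} applies.
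\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nofactor}}]
By Proposition \ref{prop:model}, we may regard $\pi$ as an $M$-invariant map on $(Y,m)$. All identities below hold almost everywhere. Choose $N\ge1$ with $N\Z^2\subset\Sigma$. Then
\[
\pi(ya^N)=\phi_1(\pi(y)),\qquad\pi(yb^N)=\phi_2(\pi(y))
\]
for commuting affine automorphisms $\phi_1,\phi_2$. Their automorphism parts $\theta_1,\theta_2$ also commute.

In case (a), $h_{m_K}(\phi_2)$ is finite by the variational principle. In case (b), it is at most $h_\lambda(E^N)$, which is finite because $E^N$ is a cellular automaton. The map $(k,k')\mapsto k^{-1}k'$ exhibits $(K,m_K,\theta_2)$ as a factor of the Cartesian square of $(K,m_K,\phi_2)$. So $h_{m_K}(\theta_2)<\infty$ in both cases.

For $w\in N_3^+$, define
\[
\Delta_w(y)=\pi(y)^{-1}\pi(yw),
\]
and let $\rho_w$ be its law under $m$. Since $w$ commutes with $b$, we have $\Delta_w(yb^N)=\theta_2(\Delta_w(y))$. Thus $(K,\rho_w,\theta_2)$ is a factor of $(Y,m,b^N)$.

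Put $w_n=a^{-nN}wa^{nN}$. Then $\Delta_{w_n}(ya^{nN})=\theta_1^n(\Delta_w(y))$, so $\rho_{w_n}=\theta_1^n\rho_w$. As $\theta_1$ commutes with $\theta_2$, all the measures $\rho_{w_n}$ have the same $\theta_2$-entropy. On the other hand $w_n\to1$, so $\Delta_{w_n}$ tends to the identity in measure. Lemma \ref{lem:usc} now gives $h_{\rho_w}(\theta_2)=0$. By Lemma \ref{lem:pinsker},
\begin{equation}\label{eq:inv}
\Delta_w(yg)=\Delta_w(y)\qquad\text{for every }g\in G^+.
\end{equation}

We compute $\Delta_{w^4}$ in two ways. First, \eqref{eq:inv} gives
\[
\Delta_{w^j}(y)=\Delta_w(y)\Delta_w(yw)\cdots\Delta_w(yw^{j-1})=\Delta_w(y)^j\qquad(j\ge1).
\]
Second, the element $d=\diag(2,1/2)$ lies in $M_3\cap G_3^+$ and satisfies $dwd^{-1}=w^4$. Since $\pi$ is $M$-invariant,
\[
\Delta_{w^4}(y)=\pi(yd)^{-1}\pi(ydw)=\Delta_w(yd)=\Delta_w(y).
\]
Hence $\Delta_{w^3}=\Delta_w^3=1$. Every element of $N_3^+\cong\Q_3$ is a cube, so $\pi$ is $N_3^+$-invariant.

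The same argument, with $a^{-1}$ and $d^{-1}$ in place of $a$ and $d$, shows that $\pi$ is $N_3^-$-invariant. So $\pi$ is invariant under $G_3^+$ and $M$. By Lemma \ref{lem:SA}, $f\circ\pi$ is constant for every continuous $f:K\to\R$. Hence $\pi$ is constant.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:tal}}]
Restriction to $\N_0$ is an affine bijection between the $\sigma$-invariant measures on $X$ and those on $\Lambda^{\N_0}$. It commutes with $F$ and preserves $\sigma$-entropy. It therefore also preserves joint invariance and joint ergodicity, and uniqueness in (i) follows from Theorem \ref{thm:rigid}.

The uniform measure does have the stated properties. It is $\sigma$-ergodic with entropy $\log15$. For $s\ge0$, the label $u_{s,0}$ is a function of $(F^sx)_0$. These labels are independent and uniform on $A$ by Lemma \ref{lem:determine} (ii). So the $F$-entropy is at least $\log3$.

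For (ii), view $\pi$ as a map on $X$. Let $K$ be the solenoid of sequences $(z_n)_{n\ge0}$ in $\R/\Z$ with $pq\,z_{n+1}=z_n$. Multiplication by $p$ and by $q$ are automorphisms of $K$, and every element of the group they generate has finite topological entropy. The map
\[
x\mapsto\bigl(\pi((\sigma F)^{-n}x)\bigr)_{n\ge0}
\]
intertwines $\sigma$ and $F$ with these two automorphisms. It is constant by Theorem \ref{thm:nofactor}, and hence so is $\pi$.
\end{proof}

\section{Randomization of measures with positive entropy}\label{sec:random}

By Theorem \ref{thm:rigid}, it is enough to show that no zero entropy component appears in a limit of the averages of $F^t\nu$. Semicontinuity of entropy only bounds the weight of such components. To exclude them, we use the following estimate, which is uniform in time.

\begin{proposition}\label{prop:nonconc}
Let $\nu$ be $\sigma$-invariant and ergodic with $h:=h_\nu(\sigma)>0$. There are $L\ge1$, $\delta>0$ and a sequence $\varepsilon_k\to0$ with the following property. For all $t\ge0$, all $k\ge1$, and every set $W$ of words of length $n=(k+1)L$,
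\begin{equation}\label{eq:nonconc}
\nu\bigl((F^tx)_{[0,n)}\in W\bigr)\le\varepsilon_k+L\,|W|\,e^{-\delta k}.
\end{equation}
\end{proposition}

\begin{proof}
Write $H=H_\nu$ and $H_L=H(x_{[0,L)})$, and choose $L$ with $H_L<2Lh$. Let
\[
U=(u_{0,0},\dots,u_{L-1,0}),\qquad V=(v_{L,0},\dots,v_{L,L-1})
\]
be the bottom and right sides of $[0,L]^2$. By Lemma \ref{lem:determine} (ii), the pair $(U,V)$ carries the same information as $x_{[0,L)}$.

Conditioning on $x_{<0}$, or on $x_{\ge L}$, lowers the entropy of $x_{[0,L)}$ from $H_L$ to $Lh$. So it lowers the entropy of any function of $x_{[0,L)}$ by at most $H_L-Lh$. Therefore
\[
H(U\mid x_{<0})+H(V\mid x_{\ge L})\ge H(U)+H(V)-2(H_L-Lh)\ge2Lh-H_L>0.
\]
We treat the two resulting cases in turn. In both we use that $(F^tx)_{[0,n)}$ determines all labels in the square $[t,t+n]\times[0,n]$.

\smallskip
\emph{Case 1: $H(U\mid x_{<0})>0$.} Put $f(x)=-\log\max_z\nu(U=z\mid x_{<0})$. This is a bounded nonnegative function of $x_{<0}$ with positive mean. Let $\delta=\frac12\int f\,d\nu$ and
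\[
\varepsilon_k=\nu\Bigl(\sum_{i=0}^{kL-1}f\circ\sigma^i<\delta kL\Bigr).
\]
Then $\varepsilon_k\to0$ by the ergodic theorem.

For $s\ge0$ let $Z_s=(u_{s,0},\dots,u_{s+L-1,0})$, which is a function of $x_{[0,s+L)}$. Consider the rectangle $[s,s+L]\times[0,s]$. Its bottom side is $Z_s$, its left side is a function of $x_{[0,s)}$, and its top side is $U(\sigma^sx)$. By Lemma \ref{lem:determine} (i), $Z_s$ and $x_{<s}$ together determine $U(\sigma^sx)$. Hence, for every $z$,
\begin{equation}\label{eq:step}
\nu(Z_s=z\mid x_{<s})\le e^{-f(\sigma^sx)}.
\end{equation}

Fix a word $\zeta$ of length $n$ and an offset $0\le r<L$. Put $s_j=t+r+jL$ for $0\le j<k$. On the event $(F^tx)_{[0,n)}=\zeta$, each $Z_{s_j}$ takes a prescribed value $z_j$. Conditioning successively on $x_{<s_{k-1}},\dots,x_{<s_0}$ and using \eqref{eq:step}, we get
\[
\int\prod_{j=0}^{k-1}\mathbf 1(Z_{s_j}=z_j)\,e^{f(\sigma^{s_j}x)}\,d\nu\le1.
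\]
By Markov's inequality,
\begin{equation}\label{eq:word}
\nu\Bigl((F^tx)_{[0,n)}=\zeta\ \text{ and }\ \sum_{j=0}^{k-1}f(\sigma^{s_j}x)\ge\delta k\Bigr)\le e^{-\delta k}.
\end{equation}
Outside an event of probability $\varepsilon_k$ we have $\sum_{i=0}^{kL-1}f(\sigma^{t+i}x)\ge\delta kL$. In that case the second condition in \eqref{eq:word} holds for at least one offset $r$. Summing over $r$ and over $\zeta\in W$ gives \eqref{eq:nonconc}.

\smallskip
\emph{Case 2: $H(V\mid x_{\ge L})>0$.} Put $f(x)=-\log\max_z\nu(V=z\mid x_{\ge L})$, and define $\delta$ and $\varepsilon_k$ as before. Let $R=t+n$. For $0\le s\le n-L$ let $Z_s=(v_{R,s},\dots,v_{R,s+L-1})$. This block is a function of $x_{[s,R)}$, and it is also determined by $(F^tx)_{[0,n)}$.

Consider the rectangle $[s+L,R]\times[s,s+L]$. Its right side is $Z_s$, its top side is a function of $x_{[s+L,R)}$, and its left side is $V(\sigma^sx)$. Hence
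\[
\nu(Z_s=z\mid x_{\ge s+L})\le e^{-f(\sigma^sx)}.
\]
Now take $s_j=r+jL$, and condition successively on $x_{\ge s_0+L},\dots,x_{\ge s_{k-1}+L}$. This gives \eqref{eq:word} again. We conclude as in Case 1, using the sum $\sum_{i=0}^{kL-1}f(\sigma^ix)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:random}}]
By the ergodic decomposition and dominated convergence, it suffices to prove (i) for ergodic $\nu$. Let $\mu$ be a limit point of the averages. It is invariant under $\sigma$ and $F$. Since cylinder sets are clopen, \eqref{eq:nonconc} passes to the limit:
\[
\mu(x_{[0,n)}\in W)\le\varepsilon_k+L\,|W|\,e^{-\delta k},\qquad n=(k+1)L.
\]
Write $\mu=c\lambda+(1-c)\mu_0$ as in Theorem \ref{thm:rigid} (ii). Let $W_k$ be the set of words of length $n$ whose $\mu_0$-probability is at least $e^{-\delta k/2}$. Then $|W_k|\le e^{\delta k/2}$, so $\mu(x_{[0,n)}\in W_k)\to0$. On the other hand, since $h_{\mu_0}(\sigma)=0$,
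\[
\mu_0(x_{[0,n)}\notin W_k)\le\frac{2H_{\mu_0}(x_{[0,n)})}{\delta k}\longrightarrow0.
\]
This forces $c=1$, which proves (i).

Part (ii) follows by a standard extremality argument (cf.\ \cite{HST}). Every $F^t\nu$ lies in the compact convex set of $\sigma$-invariant measures. Consider the empirical distribution of the points $F^t\nu$, $t\in J_i$, on this set. By (i), each of its limit points as $i\to\infty$ has barycenter $\lambda$. Since $\lambda$ is ergodic, it is an extreme point, so every such limit is the point mass at $\lambda$. This is the assertion.
\end{proof}

\end{document}
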